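\documentclass{amsart}
\usepackage{amssymb,euscript,upgreek}
\usepackage[a4paper]{geometry}

\newcommand\cA{\EuScript{A}}
\newcommand\cF{\EuScript{F}}
\newcommand\cG{\EuScript{G}}
\newcommand\cH{\EuScript{H}}
\newcommand\cM{\EuScript{M}}
\newcommand\cN{\EuScript{N}}
\newcommand\cS{\EuScript{S}}
\newcommand\cZ{\EuScript{Z}}
\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fz{\mathfrak{z}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\irr{\mathrm{irr}}
\newcommand\good{\mathrm{good}}
\newcommand\fla{\mathrm{flat}}
\newcommand\hit{\mathrm{Hitchin}}
\newcommand\tM{\tilde{M}}
\newcommand\tP{\tilde{P}}
\newcommand\Gam{\varGamma}
\newcommand\tGam{{\tilde\varGamma}}
\newcommand\Om{\varOmega}
\newcommand\Ps{\varPsi}
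\newcommand\om{\omega}
\newcommand\upom{\upomega}
\newcommand\ii{\sqrt{-1}}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\red{/\!\!/_{\!0}\,}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Harmonic forms and Hitchin's moduli space of a non-orientable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hitchin's equations, non-orientable manifolds, harmonic forms,
hyper-K\"ahler geometry, representation varieties}

\begin{abstract}
Let $M$ be a closed non-orientable manifold whose oriented cover $\tM$ carries
a K\"ahler form that changes sign under the deck transformation $\tau$.
Ho, Wilkin and Wu proved that the fixed points of $\tau$ in a smooth part of
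Hitchin's moduli space of $\tM$ form an (A,B,A)-brane, and that the
corresponding moduli space of $M$ is a symplectic quotient which maps to this
brane by a local K\"ahler diffeomorphism.
We reduce their theorem to linear algebra on harmonic $1$-forms.
The smooth and hyper-K\"ahler structures are constructed along the way, without
the Donaldson-Corlette and Hitchin-Simpson correspondences and without
hyper-K\"ahler quotients.
We also derive their companion theorem on representation varieties from one
group extension, correcting its last part for surfaces of even Euler
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed connected Riemannian manifold, let $K$ be a compact
connected Lie group with complexification $G$, and let $Q\to N$ be a principal
$K$-bundle.
A connection on $Q^\bC=Q\times_KG$ can be written uniquely as $D=d_A-\ii\psi$,
with $A$ a connection on $Q$ and $\psi\in\Om^1(N,\ad Q)$.
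We call $D$ a {\em solution} if it satisfies Hitchin's equations
\begin{equation}\label{eq:H}
F_A-\tfrac12[\psi,\psi]=0,\quad d_A\psi=0,\quad d_A^*\psi=0.
\end{equation}
The first two say that $D$ is flat, and none of them involves an orientation.
Dividing the set of solutions by the gauge group $\cG(Q)$ gives Hitchin's
moduli space $\cM^\hit(Q)$.

Hitchin \cite{Hi} introduced this space for Riemann surfaces and found its
hyper-K\"ahler structure $\bar I,\bar J,\bar K$, with K\"ahler forms
$\bar\upom_I,\bar\upom_J,\bar\upom_K$.
Donaldson \cite{Do} and Corlette \cite{C} identified it with a moduli space of
flat connections.
For K\"ahler $N$, Hitchin and Simpson \cite{S88} identified it with a moduli
space of Higgs bundles, and Fujiki \cite{Fu} extended the hyper-K\"ahler
structure to higher dimensions.
On non-orientable surfaces, the case $\psi=0$ was treated by Ho \cite{Ho} and
by Ho and Liu \cite{HL} by means of the oriented cover.

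Now let $M$ be a closed connected non-orientable Riemannian manifold.
Give its oriented cover $\pi\colon\tM\to M$ the pull-back metric, and let $\tau$
be the non-trivial deck transformation.
Let $P\to M$ be a principal $K$-bundle and put $\tP=\pi^*P$.
We call a flat connection $D$ on $Q^\bC$ {\em regular} if
\begin{enumerate}
\item[(i)] its stabilizer in $\cG(Q^\bC)$ is the center $Z(G)$, and
\item[(ii)] every $D$-closed $2$-form with values in $[\ad Q^\bC,\ad Q^\bC]$
is $D$-exact.
\end{enumerate}
As in \cite{HWW}, a superscript $\circ$ selects the regular connections over
$\tM$, and the connections with regular pull-back over $M$.
This defines $\cM^\hit(\tP)^\circ$, $\cM^\hit(P)^\circ$ and the set
$\cA^\fla(P^\bC)^\circ$ of flat connections.
Our purpose is to give a simpler proof of the main theorem of Ho, Wilkin and Wu
\cite[Theorem~1.1]{HWW}.

\begin{thm}\label{thm:main}
Assume that $\tM$ is K\"ahler, of odd complex dimension, and that $\tau$ sends
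the K\"ahler form $\om$ to $-\om$.
Then\\
(1) $\cM^\hit(P)^\circ$ is the symplectic quotient
$\cA^\fla(P^\bC)^\circ\red\cG(P)$.\\
(2) the fixed-point set $(\cM^\hit(\tP)^\circ)^\tau$ is a totally geodesic
submanifold of $\cM^\hit(\tP)^\circ$.
It is K\"ahler for $\bar J,\bar\upom_J$, totally real for $\bar I,\bar K$, and
Lagrangian for $\bar\upom_I,\bar\upom_K$.\\
(3) pull-back by $\pi$ is a local K\"ahler diffeomorphism
$\cM^\hit(P)^\circ\to(\cM^\hit(\tP)^\circ)^\tau$.
\end{thm}

Since $\pi$ has two sheets, pull-back doubles $L^2$ inner products.
As in \cite{HWW}, the metrics in (3) are compared after removing this factor.

The original proof establishes two reduction results for finite dimensional
manifolds with an involution, and then carries their method over to spaces of
connections.
For (2), it places the moduli space inside a hyper-K\"ahler quotient, which has
infinite dimension unless $M$ is a surface.
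It then invokes both correspondences above, together with \cite{Fu}, to see that
the moduli space is a hyper-K\"ahler subspace.
A later paper of the same authors \cite{HWW2} proves a slice theorem for the
complex gauge group and deduces the local diffeomorphism for moduli spaces of
flat connections.

We use none of these results.
The tangent space at a regular solution $D$ is the space $\cH_D$ of
$D$-harmonic $1$-forms, and over a K\"ahler manifold $\cH_D$ is a quaternionic
vector space.
Part (2) then holds because $\tau$ commutes with one complex structure and
anticommutes with the other two.
Part (3) holds because the harmonic forms on $M$ are the invariant harmonic
forms on $\tM$.
We prove both facts about $\cH_D$ in full: the first by the implicit function
theorem, and the second by applying one integration by parts twice.

The paper \cite{HWW} also has an algebraic counterpart of
Theorem~\ref{thm:main}.
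Let $G$ be connected, complex and semisimple, and put $Z=Z(G)$, $PG=G/Z$,
$\Gam=\pi_1(M)$ and $\tGam=\pi_1(\tM)$.
A homomorphism to $G$ is {\em good} if its conjugation orbit is closed and its
stabilizer is $Z$.
The superscript ``irr'' selects those that act irreducibly on the Lie algebra
of $G$; they are good.
The subscript in $\Hom^\good_\tau(\Gam,G)$ or $\Hom^\irr_\tau(\Gam,G)$ means
that the condition is imposed on the restriction to $\tGam$.

\begin{thm}\label{thm:rep}
(1) There is a continuous map $L\colon(\Hom^\good(\tGam,G)/G)^\tau\to Z/2Z$.
We write $\cN_r^\good=L^{-1}(r)$.\\
(2) Restriction $\Hom^\good_\tau(\Gam,G)/G\to\cN^\good_0$ is a Galois covering
with $|Z/2Z|$ sheets.
For odd $|Z|$ it is thus a bijection onto the whole fixed-point set.
Parts (1) and (2) also hold with ``irr'' in place of ``good''.\\
(3) Let $M$ be the connected sum of $h$ real projective planes and let $G$ be
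simple and simply connected.
Then a natural map $\Ps$ sends $\cN^\irr_r$ onto the set of classes in
$\Hom^\irr_\tau(\Gam,PG)/PG$ whose flat bundle has topological type
$hr\in Z/2Z\cong H^2(M,Z)$.
\end{thm}

For odd $h$ this is \cite[Theorem~1.2]{HWW}.
For even $h$, part (3) is stated there with $r$ in place of $hr$, and
Remark~\ref{rem:even} shows that the map constructed there does not have that
property.

Section~\ref{sec:gauge} contains the two facts about $\cH_D$ and the proof of
Theorem~\ref{thm:main}.
Section~\ref{sec:rep}, which is independent of it, proves Theorem~\ref{thm:rep}.

The ingredients are classical, and our contribution is the shorter route
through them.
The charts in Proposition~\ref{pro:chart} follow Kuranishi's method, as used in
\cite{Hi}, \cite[Chapter~VII]{Ko} and \cite{HWW2}; the last of these also
identifies tangent vectors over $M$ with invariant cohomology classes.
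The first half of the proof of Lemma~\ref{lem:I} is the Siu-Sampson argument
\cite{Siu,Sa,C}, and the lemma itself also follows from Simpson's K\"ahler
identities \cite{S92}.
Other approaches to the hyper-K\"ahler metric are in \cite{Fu,BiS}.
For Riemann surfaces, Baraglia and Schaposnik \cite{BS} obtain the brane
property from the signs of the involution, as we do.
The extension in Section~\ref{sec:rep} goes back to Clifford \cite{Cl}, and a
version for bundles is used in \cite{GW}.
The surface case of Theorem~\ref{thm:rep} is revisited in \cite[\S A.10]{Wu},
and we claim no priority for the correction in part (3).

\section{The gauge-theoretic argument}\label{sec:gauge}

\subsection{Notation and conventions}

Write $\Om^p=\Om^p(N,\ad Q^\bC)$.
Forms with values in $\ad Q$ are called real, and $b\mapsto\bar b$ is the
corresponding conjugation.
Fix an invariant inner product $(\cdot,\cdot)$ on the Lie algebra $\fk$ of $K$
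and extend it complex bilinearly.
Let $\bra\cdot,\cdot\ket$ be the real part of the Hermitian $L^2$ product on
$\Om^p$, taken with the Riemannian density.
Put $J=\ii$ and $\upom_J=\bra J\cdot,\cdot\ket$.
(The overall signs of the K\"ahler forms play no role.)
For flat $D$, let
\[ \cH_D=\{a\in\Om^1:Da=0,\ D^*a=0\}. \]

Let $\fz$ be the center of $\fk$, and let $W$ be the space of real $0$-forms
orthogonal to the constants in $\fz$.
We identify $W$ with the Lie algebra of $\cG(Q)/Z(K)$.
An element $u$ generates the vector field $-Du$ on the space of connections.
The map
\[ \upmu(D)=d_A^*\psi=D^*\psi\in W \]
is $\cG(Q)$-equivariant.
Differentiating $\bra\upmu,u\ket=\bra\psi,d_Au\ket$ in the direction
$a=\alpha-\ii\varphi$, with $\alpha,\varphi$ real, gives
\begin{equation}\label{eq:moment}
\bra d\upmu(a),u\ket=\bra\varphi,d_Au\ket-\bra\alpha,[\psi,u]\ket
=\upom_J(-Du,a),\qquad u\in W.
\end{equation}
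So $\upmu$ is a moment map.

As usual, we complete connections in $L^2_k$ and gauge transformations in
$L^2_{k+1}$, with $k>\frac12\dim N+1$.
By elliptic regularity this does not change the moduli space, and any given
solution may be assumed smooth.
We use Hodge theory for the elliptic complex $(\Om^\bullet,D)$.
We also use that the action of $\cG(Q)$ is proper: if $D_m$ and $g_m\cdot D_m$
converge, so does a subsequence of $g_m$ (cf.~\cite[\S4.2]{DK}).
Indeed, the $g_m$ are uniformly bounded because $K$ is compact, and the
equation $d_Ag_m=g_m\alpha_m-\alpha_m'g_m$ relating two connections
$A+\alpha_m$, $A+\alpha'_m$ gains a derivative.

\subsection{The moduli space over a Riemannian manifold}

The following observation lets us test (i) with the group $\cG(Q)$ alone.

\begin{lem}\label{lem:stab}
A solution whose stabilizer in $\cG(Q)$ is $Z(K)$ satisfies (i).
\end{lem}

\begin{proof}
Let $E$ be the bundle associated to a faithful unitary representation of $K$.
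For a section $g$ of $\End E$, integration by parts gives
\[ \|Dg\|^2=\|d_Ag\|^2+\|[\psi,g]\|^2-\bra g,\ii\,[d_A^*\psi,g]\ket, \]
and the last term is zero.
So the algebra of $D$-parallel sections is closed under adjoints.
Suppose $g\in\cG(Q^\bC)$ fixes $D$, and let $g=g_0e^{\ii\xi}$ be its polar
decomposition.
The algebra contains $g^*g=e^{2\ii\xi}$, hence $\xi$, hence $g_0$.
Thus $g_0$ and all $e^{t\xi}$, for real $t$, lie in $Z(K)$, and $g\in Z(G)$.
\end{proof}

\begin{pro}\label{pro:chart}
Near a regular solution $D$, the flat connections are all regular and form a
complex submanifold, on which $\upmu$ is a submersion to $W$.
The regular solutions form a smooth principal $\cG(Q)/Z(K)$-bundle over their
moduli space.
Their tangent space at $D$ is the orthogonal sum $\cH_D\oplus DW$, so the
tangent space of the moduli space at $[D]$ is $\cH_D$.
\end{pro}

\begin{proof}
By Hodge theory, (ii) is equivalent to an estimate
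\begin{equation}\label{eq:gap}
\|\beta\|\le C\,(\|D\beta\|+\|D^*\beta\|)
\end{equation}
for $2$-forms $\beta$ with values in $[\ad Q^\bC,\ad Q^\bC]$.
The estimate survives $C^0$-small changes of $D$, so nearby flat connections
satisfy (ii).
Suppose $a$ is small and the curvature $F$ of $D+a$ satisfies $D^*F=0$.
The central part of $F$ is exact and coclosed, hence zero.
Then \eqref{eq:gap} and the Bianchi identity $DF=-[a,F]$ force $F=0$.
So the flat connections near $D$ are the zeros of the holomorphic map
$a\mapsto D^*F\in D^*\Om^2$.
Its derivative $D^*D$ is onto, with kernel the closed $1$-forms.
Hence these connections form a complex submanifold $\cF$, with
\[ T_D\cF=\cH_D\oplus DW\oplus JDW. \]
Here we used (i), which shows that $D$ is injective on $W\oplus JW$.

By \eqref{eq:moment}, the kernel of $d\upmu$ is the orthogonal complement of
$JDW$.
It contains $DW$, since $\upmu$ is equivariant and $\upmu(D)=0$.
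The three summands are therefore orthogonal, and \eqref{eq:moment} gives
$d\upmu(JDv)=-D^*Dv$ for $v\in W$.
By Hodge theory, $d\upmu$ maps $JDW$ onto $W$.
So the solutions near $D$ form a submanifold $\cZ$ with tangent space
$\cH_D\oplus DW$.
The elements $D+a$ of $\cZ$ with $a\perp DW$ form a submanifold $\cS$ with
tangent space $\cH_D$.
By the inverse function theorem, $(u,s)\mapsto e^u\cdot s$ defines
diffeomorphisms, near $(0,D)$,
\begin{equation}\label{eq:charts}
W\times\cS\to\cZ,\qquad(W\oplus JW)\times\cS\to\cF.
\end{equation}

Suppose $g_m\cdot s_m=s'_m$, where $g_m\in\cG(Q)$ and $s_m,s'_m\to D$ in $\cS$.
By properness and (i), a subsequence of $g_m$ converges to an element of $Z(K)$.
Along it we can eventually write $g_m=z_me^{u_m}$, with $z_m\in Z(K)$ and
$u_m\to0$ in $W$.
The first map in \eqref{eq:charts} is injective, so $u_m=0$ and $s_m=s_m'$.
After shrinking $\cS$, the action therefore identifies
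$(\cG(Q)/Z(K))\times\cS$ with an open set of solutions.
These are the required local trivializations, and the quotient is Hausdorff by
properness.
Finally, the points of $\cS$ satisfy (i) by Lemma~\ref{lem:stab}.
By the second map in \eqref{eq:charts}, so do all flat connections near $D$.
\end{proof}

\subsection{The moduli space over a K\"ahler manifold}

In this subsection $(N,\om)$ is K\"ahler, of complex dimension $n$.
Let $j$ act on forms of type $(p,q)$ as $(\ii)^{q-p}$.
It is a real operator that respects products and brackets.
Define
\[ Ib=j\bar b \]
on forms of every degree.
On $1$-forms, $I$ is orthogonal, $I^2=-1$ and $IJ=-JI$.
The operators $I,J,IJ$ are the three complex structures of \cite{HWW}.
Put $\upom_I=\bra I\cdot,\cdot\ket$ and $\upom_K=\bra IJ\cdot,\cdot\ket$.

Call a $2$-form $\beta$ primitive if $\beta\wedge\om^{n-1}=0$.
Weil's pointwise formula for the Hodge star
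\cite[Proposition~1.2.31]{Hu} gives
\begin{equation}\label{eq:Weil}
\bra a,b\ket=\Re\int_N(a,\wedge Ib)\wedge\frac{\om^{n-1}}{(n-1)!},\qquad
\|\beta\|^2=-\int_N(\beta,\wedge I\beta)\wedge\frac{\om^{n-2}}{(n-2)!}
\end{equation}
for $1$-forms $a,b$ and, when $n\ge2$, for primitive $2$-forms $\beta$.
For flat $D$ and $b\in\Om^1$, we have the following three facts.
\begin{enumerate}
\item[(a)] {\em $Db$ is primitive if and only if $D^*Ib=0$.}
Indeed, for all $u\in\Om^0$, \eqref{eq:Weil} and Stokes' theorem give
$\bra Du,Ib\ket=\Re\int_N(u,Db)\wedge\om^{n-1}/(n-1)!$.
\item[(b)] {\em If $\beta=Db$ is primitive and $I\beta$ is $D$-closed, then
$\beta=0$.}
For $n=1$ every primitive $2$-form is zero.
For $n\ge2$ the second integrand in \eqref{eq:Weil} is exact.
\item[(c)] {\em If $\nabla b=0$ for some connection $\nabla$, then $\nabla(jb)$
has type $(1,1)$, and so is fixed by $j$.}
Indeed, its $(2,0)$ and $(0,2)$ parts are multiples of those of $\nabla b$.
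\end{enumerate}

\begin{lem}\label{lem:I}
If $D$ is a solution, then $I\cH_D=\cH_D$.
\end{lem}

\begin{proof}
First take
\[ \beta=D(I\psi)=D(j\psi)=d_A(j\psi)-\ii\,[\psi,j\psi]. \]
It is primitive by (a), since $D^*\psi=0$.
The real form $d_A(j\psi)$ is fixed by $j$, by (c).
The real form $[\psi,j\psi]$ is sent by $j$ to $[j\psi,-\psi]=-[\psi,j\psi]$.
Hence $I\beta=\beta$, which is $D$-closed, and (b) gives $D(j\psi)=0$.

Now let $a\in\cH_D$ and take $\beta=D(Ia)$.
By (a), $Da=0$ implies $D^*Ia=0$, while $D^*a=0$ implies that $\beta$ is
primitive.
The conjugate of $D$ is $D+2\ii\psi$, so (c) gives
\[ I\beta=j\big(D(ja)+2\ii\,[\psi,ja]\big)=D(ja)-2\ii\,[j\psi,a]. \]
This is $D$-closed because $j\psi$ and $a$ are.
By (b), $\beta=0$.
Thus $Ia\in\cH_D$.
\end{proof}

\begin{cor}\label{cor:HK}
The inner product and the operators $I,J,IJ$ on the spaces $\cH_D$ define a
hyper-K\"ahler structure $\bar I,\bar J,\bar K$ on the moduli space of regular
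solutions.
\end{cor}

\begin{proof}
The forms $\upom_I,\upom_J,\upom_K$ are constant on the affine space of
connections, so they are closed.
They are also $\cG(Q)$-invariant.
If $a$ is tangent to the regular solutions and $u\in W$, all three vanish on
the pair $(a,Du)$.
For $\upom_J$ this is \eqref{eq:moment}, and for the other two it is (a)
applied to the closed forms $a$ and $Ja$.
By Proposition~\ref{pro:chart}, they descend to smooth closed forms
$\bar\upom_I,\bar\upom_J,\bar\upom_K$.
By Lemma~\ref{lem:I}, these are the fundamental forms of a quaternionic
Hermitian structure on each $\cH_D$.
The forms determine that structure algebraically (for example,
$\bar J=-\bar\upom_K^{-1}\bar\upom_I$), so it is smooth.
Finally, an almost hyper-K\"ahler structure with three closed fundamental forms
is hyper-K\"ahler \cite[Lemma~6.8]{Hi}.
\end{proof}

Since $\cH_D$ is the orthogonal complement of the gauge orbit among the tangent
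vectors to the solutions, this is the usual $L^2$ structure that appears in
Theorem~\ref{thm:main}.

\subsection{The deck transformation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $\pi^*D$ is regular, so is $D$.
Indeed, the stabilizer of $D$ embeds in that of $\pi^*D$.
Also, if $\pi^*\beta=(\pi^*D)b$, then $\frac12(b+\tau^*b)$ descends to a form
on $M$ with differential $\beta$.
We may therefore apply Proposition~\ref{pro:chart} on both manifolds.
On $\tM$, it shows that $\cA^\fla(P^\bC)^\circ$ contains all flat connections
near any of its solutions.
On $M$, it then shows that near the level $\upmu=0$ this set is a complex, hence
K\"ahler, submanifold, on which $\cG(P)/Z(K)$ acts freely and the moment map
$\upmu$ has regular value $0$.
The level set is the set of solutions, and its quotient is the manifold
$\cM^\hit(P)^\circ$.
By \eqref{eq:moment}, $\upom_J$ descends to a closed form on this quotient.
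It is non-degenerate because $J\cH_D=\cH_D$.

(2) Let $X=\cM^\hit(\tP)^\circ$.
The map $\tau$ lifts to $\tP$, and it is anti-holomorphic because it is an
isometry that reverses $\om$.
So on $1$-forms, $\tau^*$ is orthogonal, commutes with $J$ and anticommutes
with $I$.
Hence $\tau$ is an isometric involution of $X$ that preserves $\bar J$ and
reverses $\bar I$ and $\bar K$.
At a fixed point, let $V_\pm$ be the $\pm1$ eigenspaces of $d\tau$, so that
$V_-=V_+^\perp$.
The exponential map intertwines $d\tau$ and $\tau$, so $X^\tau$ is a totally
geodesic submanifold with tangent space $V_+$.
The commutation rules give
\[ \bar JV_+=V_+,\qquad\bar IV_+=\bar KV_+=V_+^\perp. \]
The first equality says that $X^\tau$ is complex, hence K\"ahler, for $\bar J$.
The others say that it is totally real for $\bar I,\bar K$ and Lagrangian for
$\bar\upom_I,\bar\upom_K$.

(3) Pull-back induces a smooth map $\cM^\hit(P)^\circ\to X^\tau$.
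As $\pi$ is a local isometry, $\pi^*$ commutes with $D$ and $D^*$.
The invariant forms on $\tM$ are exactly the pull-backs of forms on $M$.
So the differential of the map at $[D]$ is the isomorphism
\[ \pi^*\colon\cH_D\to(\cH_{\pi^*D})^\tau=V_+. \]
It commutes with $J$ and doubles the inner product.
By the inverse function theorem, the map is a local K\"ahler diffeomorphism.
\end{proof}

\section{The algebraic argument}\label{sec:rep}

\subsection{An extension attached to a fixed point}

We use the notation of Theorem~\ref{thm:rep}.
Let $\epsilon\colon\Gam\to\bZ_2$ be the homomorphism with kernel $\tGam$, and
fix $c\in\Gam\setminus\tGam$.
The involution is $\tau[\phi]=[\phi\circ\Ad_c]$.
For $\phi\in\Hom^\good(\tGam,G)$, let $\varDelta_\phi\subset\Gam\times G$ be the
graph of $\phi$, and let
\[ E_\phi=\{(\gamma,g)\in\Gam\times G:\phi\circ\Ad_\gamma=\Ad_g\circ\phi\} \]
be its normalizer.
The projection $E_\phi\to\Gam$ has kernel $Z$, and it is onto exactly when
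$\tau[\phi]=[\phi]$.
In that case we have a central extension
\begin{equation}\label{eq:ext}
1\to Z\to E_\phi/\varDelta_\phi\to\bZ_2\to1,
\end{equation}
and we define $L[\phi]\in H^2(\bZ_2,Z)=Z/2Z$ to be its class.
If $(c,g)\in E_\phi$, this class is represented by
$z(\phi,g)=g^2\phi(c^2)^{-1}$, so $L$ is the map of \cite{HWW}.

\begin{proof}[Proof of Theorem~\ref{thm:rep}, parts (1) and (2)]
By taking graphs, extensions of $\phi$ to $\Gam$ correspond to splittings of
\eqref{eq:ext}.
These exist exactly when $L[\phi]=0$.
They are then permuted simply transitively by $\Hom(\bZ_2,Z)$, a group of order
$|Z/2Z|$.
Distinct extensions of $\phi$ are not conjugate, since the stabilizer of $\phi$
is $Z$.
So restriction maps onto $\cN_0^\good$, and its fibers are free orbits of this
group.

For the topology, we use that $G$ acts properly on the homomorphisms with closed
orbit and finite stabilizer \cite[Proposition~1.1]{JM}.
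Let $Y$ be the space of pairs $(\phi,g)$ with $\phi$ good and $(c,g)\in E_\phi$.
By properness, $Y/G$ is Hausdorff and the projection
$Y/G\to\Hom^\good(\tGam,G)/G$ is a closed map.
The function $z\colon Y/G\to Z$ is continuous.
So each $\cN^\good_r$, being the image of $\{z\in r\}$, is closed.
There are finitely many of these sets, so $L$ is continuous.
The closed set $\{z=e\}$ is $\Hom^\good_\tau(\Gam,G)/G$, so restriction is a
closed map.
It is therefore the quotient map of a free action of a finite group on a
Hausdorff space, that is, a Galois covering.
Restricting to subsets gives the statements for ``irr''.
\end{proof}

\subsection{Flat $PG$-bundles on a non-orientable surface}

For $\rho\in\Hom(\Gam,PG)$, let $\rho^*G\subset\Gam\times G$ be the pull-back of
the extension $G\to PG$, and let $o(\rho)\in H^2(\Gam,Z)$ be its class.
For $[\phi]\in\cN^\irr_r$, define $\Ps[\phi]$ to be the class of the projection
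$\Gam=E_\phi/Z\to PG$.
This is the map $\Ps$ of \cite{HWW}.

\begin{pro}\label{pro:Psi}
$\Ps(\cN^\irr_r)=\{[\rho]\in\Hom^\irr_\tau(\Gam,PG)/PG:o(\rho)=\epsilon^*r\}$.
\end{pro}

\begin{proof}
If $\rho$ is obtained from $\phi$ as above, then $\rho^*G=E_\phi$.
This is the pull-back of \eqref{eq:ext} by $\epsilon$, so
$o(\rho)=\epsilon^*r$.
Conversely, suppose $\rho\in\Hom^\irr_\tau(\Gam,PG)$ and $o(\rho)=\epsilon^*r$.
Then $\rho^*G$ maps to an extension of $\bZ_2$ of class $r$, by a homomorphism
that covers $\epsilon$ and is the identity on $Z$.
The kernel projects isomorphically onto $\tGam$, so it is the graph of a lift
$\phi\in\Hom^\irr(\tGam,G)$ of $\rho|_{\tGam}$.
The kernel is normal, so $\rho^*G\subset E_\phi$.
Both groups are extensions of $\Gam$ by $Z$, so they are equal.
Hence $L[\phi]=r$ and $\Ps[\phi]=[\rho]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}, part (3)]
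If $h=1$, then $\tGam$ is trivial and all the sets involved are empty.
Otherwise $M$ is aspherical, and $o(\rho)\in H^2(\Gam,Z)=H^2(M,Z)$ is the
topological type of the flat $PG$-bundle.
Write $\Gam=\bra c_1,\dots,c_h:c_1^2\cdots c_h^2\ket$, where each $c_i$ reverses
orientation.
The isomorphism $H^2(\Gam,Z)\cong Z/2Z$ evaluates the relator on lifts of the
generators to a central extension.
In an extension of class $\epsilon^*r$, each of the $h$ squares contributes $r$.
So $\epsilon^*r=hr$, and Proposition~\ref{pro:Psi} gives the result.
\end{proof}

\begin{rem}\label{rem:even}
The factor $h$ cannot be dropped.
Take $h=4$ and let $x,y$ generate a Zariski dense subgroup of $G=SL(2,\bC)$.
Define $\sigma\colon\Gam\to G$ by sending $c_1,c_2,c_3,c_4$ to
$x,x^{-1},y,y^{-1}$, and define a character $\chi$ of $\Gam$ by
$\chi(c_i)=\ii$.
Since $\chi=\pm1$ on $\tGam$, we have
$\phi=(\chi\sigma)|_{\tGam}\in\Hom^\irr(\tGam,G)$.
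With $c=c_1$, we find $(c,x)\in E_\phi$ and $z(\phi,x)=-1$, so $L[\phi]\ne0$.
Yet $\Ps[\phi]$ is the image of $\sigma$ in $PG$, whose flat bundle is
topologically trivial.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS}
D.~Baraglia and L.~P.~Schaposnik,
{\em Higgs bundles and $(A,B,A)$-branes}, arXiv:1305.4638.

\bibitem{BiS}
I.~Biswas and G.~Schumacher,
{\em Geometry of moduli spaces of Higgs bundles}, arXiv:math/0605589.

\bibitem{Cl}
A.~H.~Clifford,
{\em Representations induced in an invariant subgroup},
Ann. of Math. 38 (1937), 533--550.

\bibitem{C}
K.~Corlette,
{\em Flat $G$-bundles with canonical metrics},
J. Differential Geom. 28 (1988), 361--382.

\bibitem{Do}
S.~K.~Donaldson,
{\em Twisted harmonic maps and the self-duality equations},
Proc. London Math. Soc. 55 (1987), 127--131.

\bibitem{DK}
S.~K.~Donaldson and P.~B.~Kronheimer,
{\em The geometry of four-manifolds}, Oxford Univ. Press, 1990.

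\bibitem{Fu}
A.~Fujiki,
{\em Hyperk\"ahler structure on the moduli space of flat bundles},
in: Prospects in complex geometry, Lecture Notes in Math. 1468,
Springer, 1991, 1--83.

\bibitem{GW}
O.~Garc\'ia-Prada and G.~Wilkin,
{\em Action of the mapping class group on character varieties and Higgs
bundles}, arXiv:1612.02508.

\bibitem{Hi}
N.~J.~Hitchin,
{\em The self-duality equations on a Riemann surface},
Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem{Ho}
N.-K.~Ho,
{\em The real locus of an involution map on the moduli space of flat
connections on a Riemann surface}, arXiv:math/0312426.

\bibitem{HL}
N.-K.~Ho and C.-C.~M.~Liu,
{\em Yang-Mills connections on nonorientable surfaces}, arXiv:math/0605587.

\bibitem{HWW}
N.-K.~Ho, G.~Wilkin and S.~Wu,
{\em Hitchin's equations on a nonorientable manifold}, arXiv:1211.0746.

\bibitem{HWW2}
N.-K.~Ho, G.~Wilkin and S.~Wu,
{\em Conditions of smoothness of moduli spaces of flat connections and of
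character varieties}, arXiv:1610.09987.

\bibitem{Hu}
D.~Huybrechts,
{\em Complex geometry: an introduction}, Springer, 2005.

\bibitem{JM}
D.~Johnson and J.~J.~Millson,
{\em Deformation spaces associated to compact hyperbolic manifolds},
in: Discrete groups in geometry and analysis, Progr. Math. 67,
Birkh\"auser, 1987, 48--106.

\bibitem{Ko}
S.~Kobayashi,
{\em Differential geometry of complex vector bundles},
Princeton Univ. Press, 1987.

\bibitem{Sa}
J.~H.~Sampson,
{\em Applications of harmonic maps to K\"ahler geometry},
Contemp. Math. 49 (1986), 125--134.

\bibitem{S88}
C.~T.~Simpson,
{\em Constructing variations of Hodge structure using Yang-Mills theory and
applications to uniformization},
J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{S92}
C.~T.~Simpson,
{\em Higgs bundles and local systems},
Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem{Siu}
Y.-T.~Siu,
{\em The complex-analyticity of harmonic maps and the strong rigidity of
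compact K\"ahler manifolds},
Ann. of Math. 112 (1980), 73--111.

\bibitem{Wu}
S.~Wu,
{\em Non-orientable surfaces and electric-magnetic duality}, arXiv:1804.11343.

\end{thebibliography}

\end{document}
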